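\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\hd}{\hat{\delta}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Holomorphic maps with large images and minimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^n$ be a pseudoconvex domain and $\hd=\min\{\delta,(1+|z|^2)^{-1/2}\}$, where $\delta$ is the boundary distance. For any function $\lambda$ growing faster than all powers, we find a holomorphic map $F:\Omega\to\C^m$ with $|F|\le\lambda(1/\hd)$ whose image near each boundary point meets every local complex submanifold of codimension at most $n$. In particular, all boundary points are Casorati--Weierstrass and Picard points. The condition on $\lambda$ is sharp. We prove that polynomial growth is attainable if and only if the complement of $\Omega$ is not a complex hypersurface near any boundary point. If $\Omega$ is also bounded, a generic map with $\int_\Omega|F|^2\delta^\alpha<\infty$ then has the above property, for every $\alpha>0$. For $\alpha=0$, we determine the bounded domains which admit a map having all boundary points as Casorati--Weierstrass points.
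\end{abstract}

\maketitle

\section{Introduction}

Near an isolated singularity, a holomorphic function of one variable obeys a strict alternative. If it grows at most polynomially, then it has a limit in the Riemann sphere. Otherwise its image is dense, by Casorati--Weierstrass, and misses at most one value, by Picard. Along the boundary of a pseudoconvex domain in $\C^n$, the relation between growth and image is less clear. Polynomial growth is enough to make every boundary point singular (cf. \cite{JP}), but the known examples with large images on general domains grow exponentially. In this paper we determine when more than polynomial growth is needed, and how much more.

For a domain $\Omega\subset\C^n$, write
$$
E=\C^n\setminus\Omega,\qquad \delta(z)=\dist(z,E),\qquad \hd(z)=\min\{\delta(z),(1+|z|^2)^{-1/2}\}.
$$
Let $\partial_\infty\Omega$ be the boundary of $\Omega$ in $\C^n\cup\{\infty\}$. A map has \emph{polynomial growth} if it is $O(\hd^{-N})$ for some $N$.

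\begin{definition}
Let $F:\Omega\to\C^m$ be holomorphic. We call $p\in\partial_\infty\Omega$
\begin{enumerate}
\item a \emph{Casorati--Weierstrass point} of $F$ if $F(\Omega\cap U)$ is dense in $\C^m$ for all neighborhoods $U$ of $p$;
\item a \emph{Picard point} of $F$ if, for each nonconstant $g\in\Oo(\C^m)$, all values but at most one are taken by $g\circ F$ in every neighborhood of $p$;
\item a \emph{total point} of $F$ if, for all neighborhoods $U$ of $p$, the set $F(\Omega\cap U)$ meets every nonempty locally closed complex submanifold of $\C^m$ of codimension at most $n$.
\end{enumerate}
\end{definition}

The first two notions are those of Chen and Wang \cite{CW}, and the third implies both. Indeed, codimension $0$ gives (1), and codimension $1$ gives $g\circ F(\Omega\cap U)=g(\C^m)$. For $m\le n$, a total point is one at which $F(\Omega\cap U)=\C^m$ for all $U$. Codimension $n+1$ cannot be allowed, since a holomorphic image of $\Omega$ in $\C^{n+1}$ has measure zero.

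Chen and Wang proved that every pseudoconvex domain carries a map with $|F|\le C_1\exp(C_2\hd^{-6})$ for which all boundary points are Casorati--Weierstrass points. For Picard points they need an exponent $\alpha>6$ in place of $6$, and for bounded domains their exponents are $2$ and $\alpha>2$. They asked for the optimal exponent. Our first result shows that every positive exponent will do, and gives the exact condition on the majorant.

\begin{theorem}\label{t1}
Let $\lambda:[1,\infty)\to(0,\infty)$ be a continuous increasing function with
\begin{equation}\label{super}
\lim_{t\to\infty}\frac{\log\lambda(t)}{\log t}=\infty .
\end{equation}
For each pseudoconvex domain $\Omega\subset\C^n$ and each $m\ge1$, there is a holomorphic map $F:\Omega\to\C^m$ with $|F|\le\lambda(1/\hd)$ such that every point of $\partial_\infty\Omega$ is a total point of $F$.

If \eqref{super} fails, then on $\D^*\times\D^{n-1}$ every holomorphic map with $|F|\le\lambda(1/\hd)$ has a boundary point which is neither a Casorati--Weierstrass point nor a Picard point.
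\end{theorem}

Here $\D$ is the unit disc and $\D^*=\D\setminus\{0\}$. Our main result says that the obstruction in this example is the only obstruction to polynomial growth at finite boundary points.

\begin{definition}
A point $p\in\partial\Omega$ is a \emph{hypersurface point} if it has a neighborhood $U$ such that $U\setminus\Omega$ is a complex analytic hypersurface of $U$.
\end{definition}

For $n=1$ these are the isolated boundary points. Put
$$
A^2_{\alpha,N}(\Omega)=\Big\{f\in\Oo(\Omega):\int_\Omega|f|^2\,\hd^{\alpha}(1+|z|^2)^{-N}<\infty\Big\}.
$$
If $\Omega$ is bounded, this is the Bergman space $A^2_\alpha(\Omega)$ with weight $\delta^\alpha$, whatever $N$ is.

\begin{theorem}\label{t2}
Let $\Omega\subsetneq\C^n$ be a pseudoconvex domain and $m\ge1$. The following are equivalent.
\begin{enumerate}
\item $\Omega$ has no hypersurface point.
\item There is a holomorphic map $\Omega\to\C^m$ of polynomial growth for which each point of $\partial\Omega$ is a Casorati--Weierstrass point or a Picard point.
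\item For every $\alpha>0$ there is $N=N(n,\alpha)$ such that the maps having all points of $\partial\Omega$ as total points form a residual subset of $A^2_{\alpha,N}(\Omega)^m$.
\end{enumerate}
\end{theorem}

Condition (1) holds, for instance, whenever $\Omega$ is the interior of its closure. No regularity of the boundary is required. The sub-mean-value inequality gives

\begin{corollary}\label{c1}
A bounded pseudoconvex domain in $\C^n$ without hypersurface points admits, for all $\eps>0$ and $m\ge1$, a holomorphic map $F$ to $\C^m$ with $|F|\le\delta^{-n-\eps}$ for which every boundary point is total.
\end{corollary}

Theorem \ref{t2} is false for $\alpha=0$. In the unweighted space $A^2(\Omega)$, hypersurfaces have to be replaced by pluripolar sets.

\begin{theorem}\label{t3}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and $m\ge1$. There is a map in $A^2(\Omega)^m$ having all points of $\partial\Omega$ as Casorati--Weierstrass points if and only if $U\setminus\Omega$ is non-pluripolar for every open set $U$ meeting $\partial\Omega$. In that case such maps are residual.
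\end{theorem}

Pflug and Zwonek \cite{PZ} showed that the same condition characterizes bounded $L^2$ domains of holomorphy. Theorem \ref{t3} relies on their work and strengthens non-extendability to density of the local images. In the spaces $A^2_\alpha$, a function with one prescribed Picard point admitting an inner ball was obtained in \cite[Proposition 1.3]{CW}. Slow growth is known to be compatible with wild behavior on special domains: see Bayart \cite{Ba} for the ball, and Duyos-Ruiz \cite{DR} and Guo--Xie \cite{GX} for $\C$ and $\C^n$. On arbitrary pseudoconvex domains, Charpentier and Kosi\'nski \cite{CK} obtained maximal cluster sets along all paths of finite length, without control of the growth. The use of Baire's theorem in such questions goes back to Kierst and Szpilrajn \cite{KS}.

To prove Theorems \ref{t1} and \ref{t2}, we perturb a given map so that it becomes almost affine on a small ball near the boundary. For Theorem \ref{t1} the perturbation may grow faster than the given map, and H\"ormander's estimate suffices. For Theorem \ref{t2} it has to stay in a fixed space, and two further facts are needed. First, at a dense set of boundary points $p$, the multiples of the functions $z_i-p_i$ span a dense subspace of a local Bergman space. This allows us to cancel jets near $p$ at small cost. We reduce it to one variable by means of the $L^2$ extension theorem with optimal constant. Second, functions of bounded norm can be larger than $\delta^{-1}$ by a power of $\delta$, because otherwise $E$ would be flat enough to have a hypersurface point.

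\section{Preliminaries}

From now on $\Omega$ is a pseudoconvex domain, so that $-\log\hd$ is plurisubharmonic (psh) and nonnegative. As $\hd$ is $1$-Lipschitz, it is comparable to $\hd(z)$ on $B(z,\hd(z)/2)$. Hence for holomorphic $f$ and $\gamma\ge0$,
\begin{equation}\label{mean}
|f(z)|^2\le C\,\hd(z)^{-2n-\gamma}\int_{B(z,\hd(z)/2)}|f|^2\hd^{\gamma}.
\end{equation}
The variable of integration is denoted by $\zeta$. For an open set $D$, possibly disconnected, $A^2(D,\varphi)$ is the space of $f\in\Oo(D)$ with $\int_D|f|^2e^{-\varphi}<\infty$. We fix a smooth function $0\le\chi\le1$ which equals $1$ on $(-\infty,1/2]$ and has support in $(-\infty,1)$.

We use three forms of the $L^2$ estimate for $\db$.

\begin{theorem}\label{dbar}
Let $D\subset\C^n$ be a pseudoconvex open set, $\varphi$ a psh function on $D$, $v$ a $\db$-closed $(0,1)$-form with locally square-integrable coefficients, and $h\ge0$ a locally bounded function. In each case below, $\db u=v$ has a solution with the stated bound, provided the right-hand side is finite. The constant depends only on $n$.
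\begin{enumerate}
\item For any given $z\in\C^n$,
$$
\int_D|u|^2e^{-\varphi}(1+|\zeta-z|^2)^{-2}\le C\int_D|v|^2e^{-\varphi}.
$$
\item If $i\bar v\wedge v\le h\,i\partial\db\varphi$, then $\int_D|u|^2e^{-\varphi}\le C\int_Dhe^{-\varphi}$.
\item If $\varphi$ is continuous, $v$ is smooth, $\eta,\mu$ are bounded positive smooth functions, $\Theta:=-i\partial\db\eta-\mu^{-1}i\partial\eta\wedge\db\eta\ge0$, and $i\bar v\wedge v\le h\Theta$, then
$$
\int_D\frac{|u|^2e^{-\varphi}}{\eta+\mu}\le C\int_Dhe^{-\varphi}.
$$
\end{enumerate}
\end{theorem}

Parts (1) and (2) are due to H\"ormander; see \cite[Theorem 4.4.2]{H}, and \cite{B1} for non-smooth weights in (2). Part (3) is the twisted estimate of Ohsawa--Takegoshi \cite{OT} in the form of \cite[Proposition 3.1]{D}, after the usual exhaustion of $D$ and regularization of $\varphi$.

\begin{theorem}[cf. \cite{B2}, \cite{GZ}]\label{ot}
Let $D\subset\{|\zeta_n|<t\}$ be a pseudoconvex open set and $\varphi$ a psh function on $D$. Each $f\in A^2(D\cap\{\zeta_n=0\},\varphi)$ has a holomorphic extension $\tilde f$ to $D$ with
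$$
\int_D|\tilde f|^2e^{-\varphi}\le\pi t^2\int_{D\cap\{\zeta_n=0\}}|f|^2e^{-\varphi}.
$$
\end{theorem}

By iteration, functions extend from a complex line to a bounded pseudoconvex open set, with a constant depending only on $n$ and the diameter. The next lemma is standard.

\begin{lemma}\label{jet}
Let $\varphi$ be psh on $\Omega$, $z\in\Omega$, $0<r\le1$, and let $k\ge0$ be an integer. For each $f\in A^2(\Omega\cap B(z,r),\varphi)$ there is $\tilde f\in\Oo(\Omega)$ with the same $k$-jet at $z$ such that
$$
\int_\Omega\frac{|\tilde f|^2e^{-\varphi}}{(1+|\zeta-z|^2)^{n+k+2}}\le\frac{C_{n,k}}{r^{2(n+k+1)}}\int_{\Omega\cap B(z,r)}|f|^2e^{-\varphi}.
$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{dbar}(1) to $v=f\,\db\chi(|\zeta-z|/r)$ with the weight $\varphi+(n+k)\log|\zeta-z|^2$. The solution $u$ is holomorphic near $z$, and the singularity of the weight forces its $k$-jet at $z$ to vanish. Take $\tilde f=\chi(|\zeta-z|/r)f-u$.
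\end{proof}

Let $X$ be a Banach space continuously included in $\Oo(\Omega)$. We say that $X^m$ is \emph{flexible} at $p\in\partial_\infty\Omega$ if the following holds for all $F$ in a dense subset of $X^m$ and all complex affine maps $\ell:\C^n\to\C^m$. There are maps $F_j\to F$ in $X^m$ and closed balls $\overline B(y_j,s_j)\subset\Omega$ with $y_j\to p$ and $s_j\to0$, such that
$$
F_j(y_j+s_j\xi)\to\ell(\xi)\quad\text{uniformly for }|\xi|\le1 .
$$

\begin{lemma}\label{baire}
If $X^m$ is flexible at each point of $S\subset\partial_\infty\Omega$, then the maps having all points of $\overline S$ as total points form a residual subset of $X^m$.
\end{lemma}

\begin{proof}
Let $U$ run over those rational balls, and those neighborhoods $\{|z|>i\}$ of $\infty$ with $i\in\mathbb N$, which meet $S$. Let $\ell$ be an affine map with rational coefficients and $j\ge1$. Consider the set of $F\in X^m$ for which some ball $\overline B(y,s)\subset\Omega\cap U$ satisfies
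$$
\sup_{|\xi|\le1}|F(y+s\xi)-\ell(\xi)|<1/j.
$$
This set is open, and it is dense by flexibility. Let $F$ belong to all these countably many sets. Then, for each $U$, every affine map is a uniform limit of maps $\xi\mapsto F(y+s\xi)$ with $\overline B(y,s)\subset\Omega\cap U$. In particular, $F(\Omega\cap U)$ is dense.

Now let $Z$ be a submanifold of codimension $1\le\kappa\le n$, given near $w\in Z$ as the zero set of a submersion $H$ to $\C^\kappa$. Take $\ell(\xi)=w+A\xi$, where $A$ is small and $dH(w)\circ A$ has rank $\kappa$. On a suitable $\kappa$-dimensional subspace, $H\circ\ell$ has a nondegenerate zero at the origin. Such a zero persists under small holomorphic perturbations, so $F(\Omega\cap U)$ meets $Z$. Finally, each neighborhood of a point of $\overline S$ contains one of the sets $U$.
\end{proof}

\section{Maps of slow growth}

\begin{proof}[Proof of Theorem \ref{t1}]
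By \eqref{super}, functions of polynomial growth have finite norm $\sup_\Omega|f|/\lambda(1/\hd)$. Let $X$ be their closure in the Banach space of holomorphic functions with this norm. We show that $X^m$ is flexible at each $p\in\partial_\infty\Omega$. Lemma \ref{baire} then gives the desired map, after multiplication by a small constant.

Fix a holomorphic map with $|F|\le C\hd^{-N}$, $N\ge0$, and an affine map $\ell$. Put
$$
\sigma=N+3n+7,\qquad M=\sigma+n+5 .
$$
Let $z\in\Omega$ be such that $d=\hd(z)$ is small. All constants below are independent of $z$. Apply Lemma \ref{jet} with $f=1$, $k=0$, $r=d/2$ and $\varphi=-2M\log\hd$. Since $1+|\zeta-z|^2\le2d^{-2}\hd(\zeta)^{-2}$, we obtain $g\in\Oo(\Omega)$ with $g(z)=1$ and
$$
\int_\Omega|g|^2\hd^{2M+2n+4}\le Cd^{2M-2n-6}.
$$
By \eqref{mean},
\begin{equation}\label{g}
|g|\le Cd^{M-n-3}\,\hd^{-M-2n-2}.
\end{equation}
Set $s=d^\sigma$ and
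$$
G(\zeta)=g(\zeta)\Big(\ell\Big(\frac{\zeta-z}{s}\Big)-F(z)\Big).
$$
From \eqref{g} and $|\zeta-z|\le2d^{-1}\hd(\zeta)^{-1}$ we get $|G|\le Cd\,\hd^{-M-2n-3}$. Thus $G\in X^m$ and $\|G\|=O(d)$.

On $B(z,d/2)$ we have $|g|\le Cd^{-3n-5}$ and $|F|\le Cd^{-N}$. By the Schwarz lemma, $|g-1|\le Cd^{N+1}$ and $|F-F(z)|\le Cd$ on $\overline B(z,s)$. So for $|\xi|\le1$,
$$
(F+G)(z+s\xi)-\ell(\xi)=F(z+s\xi)-F(z)+\big(g(z+s\xi)-1\big)\big(\ell(\xi)-F(z)\big)=O(d).
$$
Since $d\to0$ as $z\to p$, flexibility follows.

Suppose next that \eqref{super} fails. Then $\lambda(t_j)\le t_j^k$ for some integer $k$ and some $t_j\to\infty$. Let $f$ be the first component of a map on $\D^*\times\D^{n-1}$ with $|F|\le\lambda(1/\hd)$. Near the origin $\hd=|z_1|$. Cauchy's estimates on the circles $|z_1|=1/t_j$ show that $z_1^kf$ is holomorphic near the origin. Hence $f$ has a limit in $\C\cup\{\infty\}$ at generic points of $\{z_1=0\}$. Such a point is neither a Casorati--Weierstrass point nor a Picard point of $F$.
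\end{proof}

\section{Free points}

In this section $D\subset\C^n$ is a bounded pseudoconvex open set and $\varphi$ is a continuous psh function on $D$. Multiplication by a coordinate function is then bounded on $A^2(D,\varphi)$.

\begin{definition}
A point $p\in\C^n$ is \emph{free} for $(D,\varphi)$ if $\sum_{i=1}^n(\zeta_i-p_i)A^2(D,\varphi)$ is dense in $A^2(D,\varphi)$.
\end{definition}

We start with one variable. The first step of the next proof is in the spirit of the weighted approximation theorem of Forn\ae ss and Wu \cite{FW}.

\begin{lemma}\label{plane}
Let $n=1$, let $S\subset\C\setminus D$ be closed, and let $\alpha>0$. Suppose that $\varphi$ is locally Lipschitz, $\varphi\ge0$, and $\varphi\ge-\alpha\log\dist(\cdot,S)$. Then each non-isolated point of $S$ is free for $(D,\varphi)$.
\end{lemma}

\begin{proof}
We show first that $\bigcup_{0<\eps<1}A^2(D,(1-\eps)\varphi)$ is dense in $A^2(D,\varphi)$. For $T>2$, the function
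$$
\Phi(x)=(1-2/T)x+\sqrt{1+x^2/T^2}-1
$$
is convex and increasing on $[0,\infty)$, and $\Phi(x)\le(1-1/T)x$. On $[0,2T]$ we have $\Phi(x)\ge x-4$ and $\Phi''\ge cT^{-2}$. Given $f\in A^2(D,\varphi)$, put $v=f\,\db\chi(\varphi/2T)$. This form is supported in $\{T\le\varphi\le2T\}$, where $i\bar v\wedge v\le C|f|^2\,i\partial\db\,\Phi(\varphi)$. By Theorem \ref{dbar}(2), there is a solution of $\db u=v$ with
$$
\int_D|u|^2e^{-(1-1/T)\varphi}\le\int_D|u|^2e^{-\Phi(\varphi)}\le C\int_{\{\varphi\ge T\}}|f|^2e^{-\varphi}.
$$
Thus $\chi(\varphi/2T)f-u$ lies in $A^2(D,(1-1/T)\varphi)$ and tends to $f$ in $A^2(D,\varphi)$ as $T\to\infty$.

Now assume that $0$ is a non-isolated point of $S$, and let $f\in A^2(D,(1-\eps)\varphi)$. Fix an integer $J\ge4/(\eps\alpha)$. For $0<t<1$, choose $a_1,\dots,a_J\in S\setminus\{0\}$ with $|a_1|<t/4$ and $|a_{i+1}|<|a_i|/4$. Put
$$
\psi(\zeta)=\frac1J\sum_{i=1}^J\log\frac{|\zeta|^2}{|\zeta-a_i|^2}+\frac1J\log\Big(1+\frac{t^2}{|\zeta|^2}\Big).
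$$
On $D$ we have $\psi_{\zeta\bar\zeta}=J^{-1}t^2(t^2+|\zeta|^2)^{-2}$. The discs $B(a_i,|a_i|/2)$ are disjoint, and $|\zeta|/|\zeta-a_i|\le3$ outside the $i$-th disc. Since $|\zeta|$ and $|\zeta-a_i|$ are at least $\dist(\zeta,S)$, it follows that
\begin{equation}\label{psi1}
\psi\le C-\frac4J\log\dist(\cdot,S)\le C+\eps\varphi\quad\text{on }D,
\end{equation}
with $C$ independent of $t$. Near $0$ the first sum in $\psi$ is $\log|\zeta|^2+O(1)$. Therefore we also have
\begin{equation}\label{psi2}
\psi\le C_t+\eps\varphi+\log|\zeta|^2\quad\text{on }D .
\end{equation}
On $\{t/2\le|\zeta|\le t\}$ we have $\psi\ge-\log(9/4)$ and $\psi_{\zeta\bar\zeta}\ge(4Jt^2)^{-1}$. So Theorem \ref{dbar}(2) gives a solution of $\db u=f\,\db\chi(|\zeta|/t)$ with
$$
\int_D|u|^2e^{-(1-\eps)\varphi-\psi}\le CJ\int_{D\cap\{|\zeta|<t\}}|f|^2e^{-(1-\eps)\varphi}.
$$
The right-hand side tends to $0$ with $t$. The holomorphic function $(1-\chi(|\zeta|/t))f+u$ belongs to $\zeta A^2(D,\varphi)$ by \eqref{psi2}, and it tends to $f$ in $A^2(D,\varphi)$ by \eqref{psi1}.
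\end{proof}

We now pass to several variables. Put $D^t=D\cap\{|\zeta_n|<t\}$ and $\chi_t=\chi(|\zeta_n|/t)$. The following is the estimate which underlies the Ohsawa--Takegoshi theorem (cf. \cite{OT}, \cite{D}).

\begin{lemma}\label{cut}
Let $0<t<1$ and $f\in A^2(D^t,\varphi)$. There is $\tilde f\in A^2(D,\varphi)$ such that $(\tilde f-\chi_tf)/\zeta_n\in L^2(D,e^{-\varphi})$ and
$$
\int_D|\tilde f|^2e^{-\varphi}\le\frac C{t^2}\int_{D^t}|f|^2e^{-\varphi},
$$
where $C$ is independent of $t$ and $f$.
\end{lemma}

\begin{proof}
Let $M=e\,(1+\sup_D|\zeta_n|^2)$, and put
$$
\sigma=\log\frac M{|\zeta_n|^2+t^2}\ge1,\qquad\eta=\sigma+\log\sigma,\qquad\mu=(1+\sigma)^2 .
$$
Then
$$
-i\partial\db\eta-\mu^{-1}i\partial\eta\wedge\db\eta=-\Big(1+\frac1\sigma\Big)i\partial\db\sigma\ge\frac{t^2\,i\,d\zeta_n\wedge d\bar\zeta_n}{(|\zeta_n|^2+t^2)^2}.
$$
The form $v=f\,\db\chi_t/\zeta_n$ is a multiple of $d\bar\zeta_n$. It is supported in $\{t/2\le|\zeta_n|\le t\}$, and $|v|\le C|f|t^{-2}$. By Theorem \ref{dbar}(3), there is a solution of $\db u=v$ with
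$$
\int_D\frac{|u|^2e^{-\varphi}}{\eta+\mu}\le\frac C{t^2}\int_{D^t}|f|^2e^{-\varphi}.
$$
For fixed $t$ the function $\eta+\mu$ is bounded, so $u\in L^2(D,e^{-\varphi})$. Moreover $|\zeta_n|^2(\eta+\mu)\le Me^{-\sigma}(\eta+\mu)$ is bounded independently of $t$. Take $\tilde f=\chi_tf-\zeta_nu$.
\end{proof}

Write $\zeta=(\zeta',\zeta_n)$, $D_a=\{\zeta':(\zeta',a)\in D\}$ and $\varphi_a=\varphi(\cdot,a)$.

\begin{proposition}\label{slice}
Let $n\ge2$. For almost every $a\in\C$ the following holds: whenever $p'\in\C^{n-1}$ is free for $(D_a,\varphi_a)$, the point $(p',a)$ is free for $(D,\varphi)$.
\end{proposition}

\begin{proof}
For a function $f$ on $D$ or $D^t$, let $f[b]$ be the function $f(\cdot,b)e^{-\varphi_b/2}$ on $D_b$, extended by zero to $\C^{n-1}$. In this proof, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\C^{n-1})$.

Fix a countable dense set $\mathcal F\subset A^2(D,\varphi)$. For $f\in\mathcal F$, the map $b\mapsto f[b]$ belongs to $L^2(\C;L^2(\C^{n-1}))$. By Lebesgue's differentiation theorem for vector-valued functions, almost every $a$ satisfies $\|f[a]\|<\infty$ and
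\begin{equation}\label{leb}
\lim_{t\to0}\frac1{\pi t^2}\int_{|b-a|<t}\|f[b]-f[a]\|^2=0\qquad\text{for all }f\in\mathcal F .
\end{equation}
Fix such a point, and translate so that $a=0$. Let $\langle\cdot\rangle_t$ denote the mean over the disc $|b|<t$.

Given $g\in A^2(D_0,\varphi_0)$, let $g^t$ be an extension to $D^t$ as in Theorem \ref{ot}. Then $g^t[0]=:\hat g$ does not depend on $t$, and
\begin{equation}\label{sharp}
\big\langle\|g^t[b]\|^2\big\rangle_t\le\|\hat g\|^2 .
\end{equation}
We claim that
\begin{equation}\label{strong}
\big\langle\|g^t[b]-\hat g\|^2\big\rangle_t\to0\qquad(t\to0).
\end{equation}
Let $\vartheta$ be continuous with compact support in $D_0$. For small $t$ we have $\operatorname{supp}\vartheta\times\{|b|\le t\}\subset D$, and $\langle g^t(\zeta',b)\rangle_t=g(\zeta')$ on $\operatorname{supp}\vartheta$. The continuity of $\varphi$ and \eqref{sharp} then give $\langle(g^t[b],\vartheta)\rangle_t\to(\hat g,\vartheta)$. Approximating $\hat g$ by such functions $\vartheta$, we get $\langle(g^t[b],\hat g)\rangle_t\to\|\hat g\|^2$. Together with \eqref{sharp}, this proves \eqref{strong}. It is here that the optimal constant is used.

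Now let $p'$ be free for $(D_0,\varphi_0)$, and let $f\in\mathcal F$ and $\eps>0$. Choose $g_1,\dots,g_{n-1}\in A^2(D_0,\varphi_0)$ such that $f(\cdot,0)-\sum_{i<n}(\zeta_i-p_i)g_i$ has norm less than $\eps$. On $D^t$ put
$$
R=f-\sum_{i<n}(\zeta_i-p_i)g_i^t .
$$
By \eqref{leb} and \eqref{strong}, we can fix $t$ so small that $\int_{D^t}|R|^2e^{-\varphi}\le\pi t^2\eps^2$. Applying Lemma \ref{cut} to $R$ and to the $g_i^t$, we obtain $\tilde R$ and $\tilde g_i$ in $A^2(D,\varphi)$, where $\tilde R$ has norm at most $C\eps$. We have
$$
f-\tilde R-\sum_{i<n}(\zeta_i-p_i)\tilde g_i=(1-\chi_t)f-(\tilde R-\chi_tR)-\sum_{i<n}(\zeta_i-p_i)(\tilde g_i-\chi_tg_i^t).
$$
The left-hand side is holomorphic, and the right-hand side lies in $\zeta_nL^2(D,e^{-\varphi})$. Since a locally square-integrable holomorphic function extends across $\{\zeta_n=0\}$, both sides lie in $\zeta_nA^2(D,\varphi)$. Hence $f$ is within $C\eps$ of $\sum_{i<n}(\zeta_i-p_i)A^2(D,\varphi)+\zeta_nA^2(D,\varphi)$. As $\eps$ is arbitrary and $\mathcal F$ is dense, $(p',0)$ is free.
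\end{proof}

For $c\in\C^{n-1}$ let $L_c=\C\times\{c\}$. Call $c$ \emph{good} if each point of $L_c$ which is free for $(D\cap L_c,\varphi|_{L_c})$ is free for $(D,\varphi)$.

\begin{corollary}\label{good}
Let $n\ge2$. Every measurable set $Y\subset\C^{n-1}$ of positive measure contains a good point.
\end{corollary}

\begin{proof}
For $n=2$ this is Proposition \ref{slice}. For $n>2$, use Fubini's theorem to find $a$ as in that proposition such that $\{c':(c',a)\in Y\}$ has positive measure. Then apply induction to $(D_a,\varphi_a)$.
\end{proof}

\section{Maps of polynomial growth}

We first recall a special case of a theorem of Oka \cite{O} and Nishino \cite{N} on pseudoconcave sets. We include the known short proof by means of the diameter (cf. \cite[Chapter VII]{A}).

\begin{lemma}\label{oka}
Let $n\ge2$, and let $P=\Delta\times P'\subset\C\times\C^{n-1}$ be a polydisc which meets $E$ and satisfies $\partial\Delta\times\overline{P'}\subset\Omega$. If $E_c=\{w\in\Delta:(w,c)\in E\}$ is finite for almost every $c\in P'$, then $P$ contains a hypersurface point.
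\end{lemma}

\begin{proof}
By the continuity principle, no $E_c$ is empty. Each point of a finite fiber can be isolated by a rational polydisc in $P$ which satisfies the same hypotheses as $P$. There are only countably many of these. So after shrinking $P$, we may assume that the set of $c$ for which $E_c$ is a single point is not a null set.

The set $(\C\times P')\setminus(E\cap P)$ is pseudoconvex. Hence $-\log\dist(x,E_c)$ is psh in $c$ for large real $x$. As $x\to\infty$, the functions $-x\log(\dist(x,E_c)/x)$ converge uniformly to $\max_{w\in E_c}\operatorname{Re}w$, which is therefore psh. The same applies to the fibers $e^{l(c)}E_c$ for any complex affine function $l$. It follows that the upper semicontinuous function
$$
|e^{l(c)}|\diam E_c=\sup_{|\omega|=1}\Big(\max_{w\in E_c}\operatorname{Re}\big(\omega e^{l(c)}w\big)+\max_{w\in E_c}\operatorname{Re}\big(-\omega e^{l(c)}w\big)\Big)
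$$
is psh for every $l$. This means that $\log\diam E_c$ is psh or identically $-\infty$, and by our assumption the latter holds. Thus $E\cap P$ is the graph of a continuous function on $P'$. Its complement is pseudoconvex, so the function is holomorphic by Hartogs' theorem.
\end{proof}

\begin{proposition}\label{free}
Suppose that $\Omega$ has no hypersurface point. Let $p_0\in\partial\Omega$, $D=\Omega\cap B(p_0,3)$, and $\varphi=-\alpha\log\hd$ with $\alpha>0$. Then every ball $U$ centered at $p_0$ contains a point of $\partial\Omega$ which is free for $(D,\varphi)$.
\end{proposition}

\begin{proof}
If $n=1$, apply Lemma \ref{plane} with $S=E$. Let $n\ge2$. On each complex line $L$ meeting $E$, the function $\varphi$ satisfies the assumptions of Lemma \ref{plane} with $S=E\cap L$. So it suffices to find, in some unitary affine coordinates, a good $c$ and a point of $U\cap\partial\Omega$ which is a non-isolated point of $E\cap L_c$.

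Take $z^0\in\Omega$ so close to $p_0$ that $B(z^0,3\delta_0)\subset U$, where $\delta_0=\delta(z^0)$. Choose coordinates in which $z^0=0$ and a nearest point of $E$ lies on the $\zeta_1$-axis. For $|c|<\delta_0$, let $\rho(c)$ be the distance from $(0,c)$ to $E\cap L_c$. Then $-\log\rho$ is psh and $\rho(0)=\delta_0$. By the sub-mean-value inequality, $\{\rho<2\delta_0\}$ has positive measure, so it contains a good point $c_0$ by Corollary \ref{good}. A point $q$ of $E\cap L_{c_0}$ nearest to $(0,c_0)$ belongs to $U\cap\partial\Omega$. If $q$ is not isolated in $E\cap L_{c_0}$, we are done.

Otherwise there is a polydisc $P=\Delta\times P'\subset U$ centered at $q$ with $\partial\Delta\times\overline{P'}\subset\Omega$. The set of $c\in P'$ for which $E_c$ is infinite is a Borel set, because the set where $E_c$ has at least $k$ points is $\sigma$-compact. By Lemma \ref{oka} it has positive measure, and so it contains a good $c$. The infinite compact set $E_c\subset\C$ has a boundary point $w$ which is not isolated in $E_c$. Then $(w,c)$ is the required point.
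\end{proof}

The next lemma says that the complex chords of $E$ cannot all stay very close to $E$.

\begin{lemma}\label{chord}
Suppose that $\Omega$ has no hypersurface point. Let $p\in\partial\Omega$ and $\theta>0$. There are distinct points $a,b\in E$, arbitrarily close to $p$, and $\tau\in\C$ with $|\tau|=2$, such that
$$
\delta\big(a+\tau(b-a)\big)\ge|b-a|^{1+\theta}.
$$
\end{lemma}

\begin{proof}
If not, there is a ball $U$ centered at $p$ such that
\begin{equation}\label{flat}
\dist\big(a+\tau(b-a),E\big)<|b-a|^{1+\theta}
\end{equation}
for all distinct $a,b\in E\cap U$ and all $|\tau|=2$. Take a point of $\Omega$ close to $p$ and a point of $E$ nearest to it. After a unitary affine change of coordinates, we get $0\in U\cap\partial\Omega$ and $B(\rho e_1,\rho)\subset\Omega$ for some $\rho>0$, where $e_1=(1,0,\dots,0)$. Fix $0<r<\rho$ with $B(0,3r)\subset U$ and $r^\theta\le(1-2^{-\theta})/2$.

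We claim that each line parallel to $e_1$ meets $E\cap B(0,r/4)$ in at most one point. Suppose that $a\ne b$ are two points of this set on such a line. Put $d=|b-a|$ and $t_j=2^jd$. For all $j\ge1$ with $t_j\le r$, we construct $b_j\in E$ such that $x_j=(b_j-a)/t_j$ satisfies
\begin{equation}\label{xj}
|x_j-e_1|<\sum_{i=1}^jt_i^\theta\le\frac12 .
\end{equation}
To obtain $b_1$, apply \eqref{flat} with $\tau$ chosen so that $\tau(b-a)=2de_1$. Given $b_j$, we have $b_j\in U$ and $0<|b_j-a|\le t_{j+1}$. So \eqref{flat} with $\tau=2$ gives $b_{j+1}\in E$ with
$$
|b_{j+1}-a-2(b_j-a)|<t_{j+1}^{1+\theta}.
$$
This says that $|x_{j+1}-x_j|<t_{j+1}^\theta$, and \eqref{xj} follows by induction.

Since $d<r/2$, there is $j\ge1$ with $r/2<t_j\le r$. For this $j$,
$$
|b_j-t_je_1|\le|a|+t_j/2<t_j .
$$
Hence $b_j\in B(t_je_1,t_j)\subset B(\rho e_1,\rho)\subset\Omega$, which is impossible. This proves the claim.

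If $n=1$, the claim makes $0$ an isolated boundary point. If $n\ge2$, it allows us to apply Lemma \ref{oka} to a small polydisc centered at $0$. Either way there is a hypersurface point, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Functions in $A^2_{\alpha,N}(\Omega)$ have polynomial growth by \eqref{mean}, so (3) implies (2).

If (1) fails, then near some boundary point there are holomorphic coordinates in which $E=\{z_1=0\}$, and there $\hd$ is comparable to $|z_1|$. A function of polynomial growth is meromorphic near this point, so it has a limit in $\C\cup\{\infty\}$ at generic points of $\{z_1=0\}$. Thus (2) fails.

Now assume (1). Given $\alpha>0$, put $\alpha_0=\min\{\alpha,1\}$ and $\nu=n+\alpha/2$, and define $\beta>0$ by
$$
1+3\beta=\frac{1+\alpha_0/2}{1+\alpha_0/4}.
$$
Fix an integer $k\ge1$ with $\beta(k+1)>\nu$. Let $N=n+k+2$, and let $X=A^2_{\alpha,N}(\Omega)$ with norm $\|\cdot\|$.

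Let $p_0,D,\varphi$ be as in Proposition \ref{free}, and let $p\in\partial\Omega\cap B(p_0,1)$ be free for $(D,\varphi)$. As $p_0$ varies, such points $p$ are dense in $\partial\Omega$. By Lemma \ref{baire}, it suffices to show that $X^m$ is flexible at $p$. The constants below may depend on $p$. For $z\in\Omega$ near $p$ we have $\Omega\cap B(z,1)\subset D$ and $\hd(z)=\delta(z)$, and \eqref{mean} gives
\begin{equation}\label{point}
|f(z)|\le C\|f\|\,\delta(z)^{-\nu},\qquad f\in X .
\end{equation}

\smallskip
\emph{Step 1. Jets.} We claim that for each $f\in X$,
\begin{equation}\label{small}
\inf\{\|R\|:R\in X\text{ has the same $k$-jet as $f$ at }z\}\to0\qquad(z\to p).
\end{equation}
Since $p$ is free and multiplication by coordinates is bounded, induction shows that $\sum_{|\gamma|=k+1}(\zeta-p)^\gamma A^2(D,\varphi)$ is dense in $A^2(D,\varphi)$. Given $\eps>0$, choose $f_\gamma\in A^2(D,\varphi)$ such that $f-\sum(\zeta-p)^\gamma f_\gamma$ has norm less than $\eps$ in $A^2(D,\varphi)$. For $z$ close to $p$, the function
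$$
f-\sum_{|\gamma|=k+1}(\zeta-z)^\gamma f_\gamma
$$
also has norm less than $\eps$, and it has the same $k$-jet as $f$ at $z$. Lemma \ref{jet} with $r=1$ turns it into $R\in X$ with the same jet and $\|R\|\le C\eps$. This proves \eqref{small}.

\smallskip
\emph{Step 2. Large functions.} We construct points $z_j\to p$ in $\Omega$ and functions $g_j\in X$ such that, with $\delta_j=\delta(z_j)$,
\begin{equation}\label{peak}
\|g_j\|+\sum_{i=1}^n\|\zeta_ig_j\|\le C,\qquad|g_j(z_j)|\ge C^{-1}\delta_j^{-1-3\beta}.
\end{equation}
Take $a,b,\tau$ from Lemma \ref{chord} with $\theta=\alpha_0/4$. Put $d=|b-a|$ and $z=a+\tau(b-a)$. Identify the complex line $L$ through $a$ and $b$ isometrically with $\C$, and consider on $D\cap L$ the function
$$
g(w)=\frac{d^{1-\alpha_0/2}}{(w-a)(w-b)}.
$$
On $D\cap L$ we have $e^{-\varphi}\le\min\{|w-a|,|w-b|\}^{\alpha_0}$. Since $0<\alpha_0<2$, scaling shows that $\int_{D\cap L}|g|^2e^{-\varphi}\le C$. On the other hand, $\delta(z)\ge d^{1+\alpha_0/4}$ gives
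$$
|g(z)|\ge\tfrac16\,d^{-1-\alpha_0/2}\ge\tfrac16\,\delta(z)^{-1-3\beta}.
$$
Extend $g$ to $D$ by Theorem \ref{ot}, and then apply Lemma \ref{jet} to its $0$-jet at $z$, with $r=1$. We get a function with the same value at $z$ and with bounded norm in $A^2_{\alpha,n+2}(\Omega)$. As $N\ge n+3$, we obtain \eqref{peak} by letting $a,b\to p$.

\smallskip
\emph{Step 3. Choice of the balls.} Put $r_j=\delta_j^{1+\beta}$ and $s_j=\delta_j^{1+2\beta}$. For $0\le i\le I_j:=\lfloor\delta_j^{-\beta}/2\rfloor$, let $M_i$ be the maximum of $|g_j|$ on $\overline B(z_j,ir_j)$. By \eqref{point} and \eqref{peak}, for large $j$ we have $1\le M_0\le M_{I_j}\le C\delta_j^{-\nu}<2^{I_j}$. Hence $M_{i+1}\le2M_i$ for some $i<I_j$. Let $y_j\in\overline B(z_j,ir_j)$ be a point where $|g_j|=M_i$, and put $h_j=g_j/g_j(y_j)$. Then $y_j\to p$, and
$$
h_j(y_j)=1,\qquad|h_j|\le2\ \text{ on }B(y_j,r_j)\subset B(z_j,\delta_j/2),
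$$
$$
\|h_j\|+\sum_{i=1}^n\|\zeta_ih_j\|\le C\delta_j^{1+3\beta}.
$$

\smallskip
\emph{Step 4. The perturbation.} Let $F\in X^m$ and let $\ell$ be affine. By \eqref{small}, there are $R_j\to0$ in $X^m$ with the same $k$-jet as $F$ at $y_j$. Define
$$
F_j(\zeta)=F(\zeta)-R_j(\zeta)+h_j(\zeta)\,\ell\Big(\frac{\zeta-y_j}{s_j}\Big).
$$
The last term has norm $O(\delta_j^{1+3\beta}/s_j)=O(\delta_j^\beta)$, so $F_j\to F$ in $X^m$. By \eqref{point}, $|F-R_j|\le C\delta_j^{-\nu}$ on $B(y_j,r_j)$. Since $s_j/r_j=\delta_j^\beta$, the Schwarz lemma gives
$$
|F-R_j|\le C\delta_j^{\beta(k+1)-\nu},\qquad|h_j-1|\le3\delta_j^\beta\qquad\text{on }\overline B(y_j,s_j).
$$
Both bounds tend to zero. Therefore $F_j(y_j+s_j\xi)\to\ell(\xi)$ uniformly for $|\xi|\le1$, and $X^m$ is flexible at $p$.
\end{proof}

\begin{remark}
Let $K\subset\D$ be a Cantor set which is covered, for each large $j$, by $2^j$ discs of radius $r_j=\exp(-4^j)$ whose centers are at least $4r_j$ apart. The domain $(\D\setminus K)\times\D^{n-1}$ has no hypersurface point. But $K$ is polar, so square-integrable holomorphic functions extend across $K\times\D^{n-1}$. This shows that Theorem \ref{t2} fails for $\alpha=0$.

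Moreover, if $f\in\Oo(\D\setminus K)$ is $O(\delta^{-\gamma})$ with $\gamma<1$, then its Cauchy integrals over the concentric circles of radius $2r_j$ add up to $O(2^jr_j^{1-\gamma})$, and so $f$ extends across $K$. Thus for $n=1$ the exponent $n+\eps$ in Corollary \ref{c1} cannot be lowered below $1$.
\end{remark}

\section{Square-integrable maps}

We use the following theorem of Pflug and Zwonek \cite[Theorem 1]{PZ}. If $\Omega$ is bounded and pseudoconvex, then its Bergman kernel on the diagonal is bounded near $p\in\partial\Omega$ if and only if $U\setminus\Omega$ is pluripolar for some neighborhood $U$ of $p$. We also need a one-variable lemma. Its proof is the Green function argument of Chen \cite{C} and Herbort \cite{He}.

\begin{lemma}\label{green}
Let $D\subset\C$ be a bounded domain, $p\in\partial D$ a regular point for the Dirichlet problem, and $f\in A^2(D)$. For $z\in D$ there are $f_z\in A^2(D)$ with $f_z(z)=f(z)$ and $\|f_z\|\to0$ as $z\to p$.
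\end{lemma}

\begin{proof}
Let $G<0$ be the Green function of $D$ with pole $z$, and put $\Psi=2G+e^G$. Then $i\partial\db\Psi\ge e^Gi\partial G\wedge\db G$. The form $v=f\,\db\chi(G+2)$ is supported in $\{-3/2\le G\le-1\}$. By Theorem \ref{dbar}(2), there is a solution of $\db u=v$ with
$$
\int_D|u|^2e^{-\Psi}\le C\int_{\{G<-1\}}|f|^2 .
$$
The pole of $\Psi$ forces $u(z)=0$, and $\Psi\le1$. So $f_z=\chi(G+2)f-u$ satisfies $f_z(z)=f(z)$ and $\|f_z\|^2\le C\int_{\{G<-1\}}|f|^2$. By the symmetry of the Green function and the regularity of $p$, we have $G\to0$ pointwise as $z\to p$. The lemma follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $U\setminus\Omega$ is pluripolar near some boundary point, then all functions in $A^2(\Omega)$ are bounded near that point. So the condition is necessary.

Conversely, assume the condition, and let $U$ be a polydisc meeting $\partial\Omega$. Call a complex line $L$ parallel to a coordinate axis \emph{thick} if $L\cap U$ meets $\Omega$ and $(L\cap U)\setminus\Omega$ is not polar. We claim that, for some axis, the thick lines do not form a null set.

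Suppose otherwise. Let $f\in A^2(\Omega)$, and extend it by zero to $U$. Closed polar sets are removable for square-integrable holomorphic functions of one variable. Hence for almost every line $L$ parallel to an axis, $f$ agrees almost everywhere on $L\cap U$ with a holomorphic function, which is zero if $L\cap U$ misses $\Omega$. By Fubini's theorem, $\db f=0$ on $U$ in the sense of distributions. Thus $f|_{\Omega\cap U}$ extends holomorphically to $U$ without increase of norm. The Bergman kernel is then bounded near each point of $U\cap\partial\Omega$, which contradicts the theorem of Pflug and Zwonek. The claim is proved.

Now let $F\in A^2(\Omega)^m$ and $w\in\C^m$. By the claim, there is a thick line $L$ such that $F$ is square-integrable on $\Omega\cap L$. Let $D$ be a component of $\Omega\cap L$ which meets the disc $\Delta=L\cap U$. The set $\partial D\cap\Delta$ is not polar. For otherwise $\Delta\setminus\partial D$ would be connected, hence contained in $D$, and $\Delta\setminus\Omega$ would be polar. By Kellogg's theorem, $\Delta$ contains a regular point $p$ of $\partial D$.

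Apply Lemma \ref{green} to the components of $(F-w)|_D$. Extend the resulting functions by zero to $\Omega\cap L$, and then to $\Omega$ by Theorem \ref{ot}. For $z\in D$ close to $p$, this gives $R\in A^2(\Omega)^m$ of arbitrarily small norm with $(F-R)(z)=w$. Consequently, for each ball $W\subset\C^m$, the open set
$$
\{F\in A^2(\Omega)^m:F(\Omega\cap U)\cap W\neq\emptyset\}
$$
is dense. We conclude by intersecting these sets over all rational $U$ and $W$.
\end{proof}

Two questions are not settled by our arguments.

\begin{problem}
For $n\ge2$, can the exponent $n+\eps$ in Corollary \ref{c1} be replaced by $1+\eps$?
\end{problem}

\begin{problem}
Under the condition of Theorem \ref{t3}, is there a map in $A^2(\Omega)^m$ for which all boundary points are Picard points, or even total points?
\end{problem}

\end{document}
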